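\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\eps}{\epsilon}

\title{Pseudo-Anosov flows on L-spaces and the linking form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baldwin, Sivek, and Zung proved that for even $n\geq 4$, infinitely many
quarter-integer surgeries on the $n$-component chain link are hyperbolic
L-spaces carrying $n$ orbit inequivalent pseudo-Anosov flows. We give a
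simpler proof, which applies to all $n\geq 3$ and yields $\binom n2$ flows.
The flows are told apart by the self-linking of a weighted sum of their
singular orbits. The Thurston norm gives enough control of this sum that no
monodromy or degeneracy slope has to be computed.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{orbit equivalence} between flows on a closed 3-manifold is a
homeomorphism that carries the oriented orbits of the first flow to the
oriented orbits of the second. We allow it to reverse the orientation of the
manifold. How many inequivalent pseudo-Anosov flows can one manifold have?
There is no universal bound, even for Anosov flows, as was shown by B\'eguin,
Bonatti, and Yu \cite{bby} with toroidal examples and by Bowden and Mann
\cite{bowden-mann} with hyperbolic ones.

All of those examples have taut foliations. Baldwin, Sivek, and Zung
\cite[Theorem~1.1]{bsz} showed that there is still no bound among hyperbolic
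L-spaces without taut foliations. The purpose of this note is to give a
simpler proof of their theorem.

For $n\geq 3$, arrange round disks $D_i$, indexed by $i\in\Z/n$, in a ring in
the plane, so that consecutive disks overlap in a lens and there are no other
overlaps. Orient the circles $\partial D_i$ counterclockwise and make all $2n$
crossings negative. The result is the chain link
$\LL_n=L_0\cup\dots\cup L_{n-1}$ of \cite{bsz}, drawn in Figure~\ref{fig:chain}.
For $r=(r_0,\dots,r_{n-1})\in\Q^n$, we write $\LL_n(r)$ for the surgery on
$\LL_n$ with coefficient $r_i$ along $L_i$. We prove:

\begin{theorem}\label{thm:main}
For each $n\geq 3$, there are infinitely many $r\in(\frac14\Z)^n$ for which
$\LL_n(r)$ is a hyperbolic L-space that has no taut foliation, co-orientable
or not, and that carries $\binom n2$ pairwise orbit inequivalent pseudo-Anosov
flows. These $r$ give infinitely many different manifolds.
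\end{theorem}

Since $\binom n2\geq n$, this contains \cite[Theorem~1.1]{bsz}, which provides
$n$ flows when $n\geq4$ is even. In fact, every $r\in(\Z-\frac14)^n$ with large
entries will do, provided that it avoids a certain algebraic hypersurface.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.8,thick]
\foreach \i in {0,...,5}{
 \begin{scope}[rotate=60*\i]
  \draw (1.5,0) ++(167:0.95) arc (167:269:0.95);
  \draw[->] (1.5,0) ++(287:0.95) arc (287:360:0.95);
  \draw (1.5,0) ++(0:0.95) arc (0:149:0.95);
  \node at (2.9,0) {$L_{\i}$};
 \end{scope}}
\begin{scope}[xshift=7.5cm]
 \foreach \i/\col in {0/red,1/red,2/red,3/red,4/blue,5/blue}{
  \fill[\col!15] (60*\i:1.5) circle (0.95);}
 \foreach \i/\col in {0/red!50,1/red!50,2/red!50,3/white,4/blue!50,5/white}{
  \begin{scope}
   \clip (60*\i:1.5) circle (0.95);
   \fill[\col] (60*\i+60:1.5) circle (0.95);
  \end{scope}}
 \foreach \i/\sg in {0/+,1/+,2/+,3/+,4/-,5/-}{
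  \draw[thin] (60*\i:1.5) circle (0.95);
  \node at (60*\i:1.75) {$\sg$};}
\end{scope}
\end{tikzpicture}
\caption{Left: the link $\LL_6$. Right: its Seifert disks once $L_4$ and $L_5$
are reversed. Four dark lenses lie on top of two large pale disks.}
\label{fig:chain}
\end{figure}

As in \cite{bsz}, the flows come from Fried surgery on suspension flows in the
link exterior. The difference lies in how they are distinguished. The proof in
\cite{bsz} counts the prongs at the most singular orbit. That requires writing
down a monodromy, finding its fractional Dehn twist coefficients by tracking
arcs on a quotient of the fiber, bounding the numbers of prongs, and deducing
the degeneracy slopes. We instead add up all of the singular orbits in
homology. In the link exterior, the sum is forced by the fact that each $L_i$
bounds a twice-punctured disk (Proposition~\ref{prop:eta}). In the surgered
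manifold, its self-linking is an invariant of the flow, and a two-term
expansion of the inverse linking matrix shows that this invariant separates
our flows.

The L-space property is also quicker to obtain. In \cite{bsz} it is deduced
from Liu's theorem \cite{liu} on integer surgeries and an appendix that passes
to rational slopes. We observe that our surgeries are branched double covers
of alternating links.

\subsection{Earlier work}
The choice of link, the use of Fried surgery with quarter-integer slopes, and
the parity argument that excludes taut foliations are all due to Baldwin,
Sivek, and Zung. We rely on none of their results, and we do not revisit their
theorems on quasigeodesic flows and contact structures. The fibrations that we
use were found by Leininger \cite{leininger} and by Baik and Tranchida
\cite{baik-tranchida}, who also studied the Thurston norm of $\LL_n$ using
twice-punctured disks. The weighted sum of singular orbits is, up to a factor,
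the familiar Euler class of a pseudo-Anosov flow, and its relation to the norm
goes back to Thurston and Fried \cite{thurston-norm,fried-fibrations}; see also
\cite{agol-tsang,lmt}. McMullen and Taubes \cite{mcmullen-taubes} used the
Euler classes of different fibered faces in a similar spirit, to distinguish
symplectic forms.

\subsection{Organization}
In \S\ref{sec:prelim} we define the invariant and state the standard results
that we need. In \S\ref{sec:proof} we prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions}
A pseudo-Anosov flow $\psi$ on a closed oriented 3-manifold $Y$ has finitely
many singular orbits. Along each such orbit $\gamma$, the stable foliation has
$\pr(\gamma)\geq3$ prongs. Orienting these orbits by the flow, we set
\[
\sigma(\psi)=\sum_{\gamma\text{ singular}}(\pr(\gamma)-2)\,[\gamma]\in H_1(Y;\Z).
\]
If $Y$ is a rational homology sphere, with linking form
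$\ell:H_1(Y;\Z)\times H_1(Y;\Z)\to\Q/\Z$, then we define
\[
\theta(\psi)=\ell\big(2\sigma(\psi),2\sigma(\psi)\big)\in\Q/\Z.
\]
The factors of $2$ are only for later convenience.

\begin{lemma}\label{lem:invariant}
If $\psi$ and $\psi'$ are orbit equivalent, then $\theta(\psi)=\pm\theta(\psi')$.
\end{lemma}

\begin{proof}
An orbit equivalence preserves stable leaves, so it matches up singular orbits
with equal numbers of prongs and sends $\sigma(\psi)$ to $\sigma(\psi')$. Like
any homeomorphism, it preserves $\ell$ up to sign.
\end{proof}

\subsection{Suspension flows and Fried surgery}\label{ssec:fried}
Let $X$ be the exterior of a hyperbolic link, with boundary tori $T_i$, and let
$\|\cdot\|$ be the Thurston norm on $H_2(X,\partial X;\R)$. Suppose that $X$
fibers over the circle with fiber $F$. The monodromy can be taken to be
pseudo-Anosov \cite{thurston-surfaces}, and its suspension is a flow $\varphi$
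on $X$ tangent to $\partial X$.

Let $x_1,\dots,x_k$ be the singular orbits of $\varphi$ in the interior of $X$,
if there are any. The stable prongs at $\partial F$ have endpoints which sweep
out a nonempty union $d_i$ of closed orbits on each $T_i$. This oriented
multicurve is the \emph{degeneracy locus}. It is nonzero in $H_1(T_i;\Z)$
because it crosses $F$ positively. We will only need to know the total class
\[
\eta(\varphi)=\sum_i[d_i]+\sum_j(\pr(x_j)-2)\,[x_j]\in H_1(X;\Z).
\]

We use two classical results. Recall that a \emph{cross section} is a compact,
properly embedded surface that is positively transverse to the flow and meets
every orbit.

\begin{theorem}[{Thurston \cite{thurston-norm}, Fried \cite{fried-fibrations};
see \cite[Appendix~A]{landry} for the case with boundary}]\label{thm:cone}
There is an open cone $\mathcal C\subset H_2(X,\partial X;\R)$ containing $[F]$
in which every integral class is represented by a cross section of $\varphi$.
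Every cross section $S$, including $F$, satisfies $\|[S]\|=-\chi(S)$.
\end{theorem}

\begin{theorem}[Fried surgery \cite{fried-surgery}]\label{thm:surgery}
Let $Y$ be the Dehn filling of $X$ along simple closed curves
$\rho_i\subset T_i$, and suppose that $\Delta_i=|d_i\cdot\rho_i|\geq2$ for all
$i$. Collapsing each $T_i$ along circles of slope $\rho_i$ turns $\varphi$ into
a pseudo-Anosov flow $\psi$ on $Y$. The torus $T_i$ becomes a closed orbit
$\gamma_i$ with $\Delta_i$ prongs, which is the core of the filling, and
$\psi$ has the same orbits as $\varphi$ elsewhere.
\end{theorem}

Strictly speaking, Fried's construction gives a transitive \emph{topological}
pseudo-Anosov flow. Every such flow is orbit equivalent to a smooth one by work
of Shannon \cite{shannon} and Agol--Tsang \cite[\S5.5]{agol-tsang}. Since
Lemma~\ref{lem:invariant} applies equally to topological flows, we may ignore
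the distinction.

\begin{lemma}\label{lem:eta}
In this setting:
\begin{enumerate}
\item $a\cdot\eta(\varphi)=2\|a\|$ for all $a\in\mathcal C$;
\item $\sigma(\psi)=\eta(\varphi)-2\sum_i[\gamma_i]$ in $H_1(Y;\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stable foliation of $\varphi$ cuts out a singular foliation on any cross
section $S$. This foliation has a $\pr(x_j)$-pronged singularity at each point
of $S\cap x_j$, and one prong ending on the boundary at each point of
$S\cap d_i$. All of these intersections are positive, so the Euler--Poincar\'e
formula reads
\[
-2\chi(S)=\sum_i|S\cap d_i|+\sum_j(\pr(x_j)-2)\,|S\cap x_j|
=[S]\cdot\eta(\varphi).
\]
Theorem~\ref{thm:cone} now gives (1) for integral classes, and the general case
follows by homogeneity and continuity.

For (2), the collapse maps $d_i$ onto $\gamma_i$ with degree $\Delta_i$,
respecting the direction of the flow. The contribution of $\gamma_i$ to
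$\sigma(\psi)$ is therefore $(\Delta_i-2)[\gamma_i]=[d_i]-2[\gamma_i]$.
\end{proof}

\subsection{Alternating links and L-spaces}
Let $G$ be a connected plane graph with no loops and with a distinguished
vertex $*$. Around each vertex $u\neq *$, draw a small counterclockwise circle
and give it framing $\deg(u)$. Along each edge not incident to $*$, hook the two
circles together by a clasp with two negative crossings. Let $Y_G$ denote
surgery on this framed link.

\begin{theorem}[Ozsv\'ath--Szab\'o]\label{thm:alternating}
Up to orientation, $Y_G$ is the branched double cover of the alternating link
with Tait graph $G$. In particular, it is an L-space.
\end{theorem}

The surgery description is explained in \cite[\S3.1]{greene}, and the second
assertion is \cite[Lemma~3.2 and Proposition~3.3]{osz-branched}. Agol
\cite[Theorem~3.2]{agol} gives a direct proof that $Y_G$ is an L-space, with the
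sign conventions used here.

\section{Proof of the main theorem}\label{sec:proof}

Fix $n\geq3$, and let $X$ be the exterior of $\LL_n$. It is hyperbolic by
\cite[Theorem~5.1]{neumann-reid}. Let $\mu_i$ and $\lambda_i$ be the standard
meridian and longitude of $L_i$. The $\mu_i$ form a basis of $H_1(X;\Z)$, in
which $\lambda_i=-\mu_{i-1}-\mu_{i+1}$. Each $L_i$ bounds a disk punctured once
by each of its neighbors, and these pairs of pants form the dual basis of
$H_2(X,\partial X;\Z)$. They have norm at most $1$, so in the coordinates
$a_i=a\cdot\mu_i$ we have
\begin{equation}\label{eq:norm}
\|a\|\leq|a_0|+\dots+|a_{n-1}|.
\end{equation}

Let $\mathcal E$ be the set of $\eps\in\{\pm1\}^n$ such that $\eps_0=1$ and
$\eps_i\eps_{i+1}=-1$ for exactly two values of $i\in\Z/n$. These two values
can be chosen freely and determine $\eps$, so $|\mathcal E|=\binom n2$. The
following lemma appears in \cite{baik-tranchida}; we include a proof for
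completeness.

\begin{lemma}\label{lem:fibered}
Each $\eps\in\mathcal E$, viewed as a class in $H_2(X,\partial X;\Z)$, is
represented by a fiber $F_\eps$ with $\chi(F_\eps)=-n$.
\end{lemma}

\begin{proof}
Reverse the components $L_i$ with $\eps_i=-1$, and let $F_\eps$ be the surface
produced by Seifert's algorithm. It represents the class $\eps$.

Let $U_\pm$ be the union of the disks $D_i$ with $\eps_i=\pm1$. Two of the
Seifert circles bound the disks $U_+\setminus U_-$ and $U_-\setminus U_+$, and
the others bound the $n-2$ lenses $D_i\cap D_{i+1}$ with $\eps_i=\eps_{i+1}$;
see Figure~\ref{fig:chain}. There are thus $n$ disks and $2n$ bands, and
$\chi(F_\eps)=-n$.

The first two disks are joined by four positive crossings, so together with
these bands they form the fiber surface of the $(2,4)$ torus link. Each of the
$n-2$ lenses lies above one of those two disks and is joined to it by two
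negative crossings, which has the effect of plumbing on a Hopf band. A plumbing
of fiber surfaces is a fiber surface \cite{stallings}.
\end{proof}

Let $\varphi_\eps$ be the suspension flow of this fibration. The next
proposition is the only computation that we need to make with it.

\begin{proposition}\label{prop:eta}
We have $\eta(\varphi_\eps)=2\sum_i\eps_i\mu_i$.
\end{proposition}

\begin{proof}
Consider the linear function
\[
g(a)=2\sum_i\eps_ia_i-a\cdot\eta(\varphi_\eps)
\]
on $H_2(X,\partial X;\R)$. For $a$ near $\eps$, Lemma~\ref{lem:eta}(1) gives
$g(a)=2\sum_i|a_i|-2\|a\|$. This is nonnegative by \eqref{eq:norm}, and it
vanishes at $a=\eps$ because $\|\eps\|=-\chi(F_\eps)=n$. A linear function with
a local minimum is zero.
\end{proof}

\begin{remark}
For $n=3$ this can be checked against the work of Kin and Takasawa
\cite{kin-takasawa}. They find that a fiber in the class $(x,y,z)$, in the cone
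containing $(1,1,-1)$, has a total of $x$, $y$, and $x+y-2z$ prongs on the three
boundary tori. The sum is $2(x+y-z)$, as expected.

A comparison with \cite[Lemma~3.3 and Remark~3.6]{bsz} requires a change of
sign. There only $L_0$ is reversed, so its four crossings are positive, and the
fractional Dehn twist coefficient at $L_0$ should apparently be $+\frac14$
rather than $-\frac14$. This gives $d_0=-2\mu_0-\lambda_0$, and the degeneracy
loci listed there then sum to $2\sum_i\eps_i\mu_i$. The proof of
\cite[Theorem~1.1]{bsz} works with either sign, and ours uses neither.
\end{remark}

From now on we take $r\in(\Z-\frac14)^n$ with $r_{\min}=\min_ir_i>2$, and we
write $Y=\LL_n(r)$. The filling curves are $\rho_i=4r_i\mu_i+4\lambda_i$. The
linking matrix is
\[
A=\operatorname{diag}(r_0,\dots,r_{n-1})-N,
\]
where $N$ is the adjacency matrix of the $n$-cycle. Since $N$ has eigenvalues
in $[-2,2]$, all eigenvalues of $A$ are at least $r_{\min}-2$. For $v\in\Z^n$,
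put
\[
Q_v(r)=v^TA^{-1}v.
\]

\begin{lemma}\label{lem:homology}
The group $H_1(Y;\Z)$ has odd order, and this order is at least
$(4r_{\min}-8)^n$. The class $\sum_iv_i\mu_i$ has self-linking $-Q_v(r)$
modulo $\Z$.
\end{lemma}

\begin{proof}
The class of $\rho_i$ in $H_1(X;\Z)$ is the $i$th column of $4A$, so $4A$
presents $H_1(Y;\Z)$. The first claim follows from the congruence
$4A\equiv I\pmod 2$ and the bound on the eigenvalues.

The second claim is the usual formula for the linking form of a surgery. To
verify it, represent $\sum_iv_i\mu_i$ by two disjoint cycles $K$ and $K'$ in
the interior of $X$, and let $c=\frac14A^{-1}v$. Then $K-\sum_ic_i\rho_i$
bounds a rational 2-chain $B$ in $X$. Each $\rho_i$ bounds a disk in $Y$ that
misses $K'$, so the linking number of $K$ and $K'$ in $Y$ is $B\cdot K'$.
Computing this intersection number in $S^3$, where $\lk(\rho_i,K')=4v_i$, we get
\[
B\cdot K'=\lk(K,K')-4\sum_ic_iv_i\equiv-v^TA^{-1}v\pmod\Z.\qedhere
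\]
\end{proof}

\begin{lemma}\label{lem:generic}
There is a nonzero polynomial $P$ in $n$ variables with the following property.
If $P(r)\neq0$, and if $v,w\in\{\pm3,\pm5\}^n$ satisfy $Q_v(r)=Q_w(r)$, then
$v_iv_{i+1}=w_iw_{i+1}$ for all $i$.
\end{lemma}

\begin{proof}
Regard $Q_v$ as a rational function of $r$. Set $t_i=1/r_i$ and
$T=\operatorname{diag}(t_i)$. For small $t$ we have
$A^{-1}=(I-TN)^{-1}T=T+TNT+\cdots$, and so
\[
Q_v=\sum_iv_i^2\,t_i+2\sum_iv_iv_{i+1}\,t_it_{i+1}+O(|t|^3).
\]
The monomials $t_it_{i+1}$ are distinct since $n\geq3$, so the function $Q_v$
determines every product $v_iv_{i+1}$. We can therefore take $P$ to be the
product of the polynomials $\det(A)\,(Q_v-Q_w)$, over all pairs
$v,w\in\{\pm3,\pm5\}^n$ for which $Q_v$ and $Q_w$ are different functions.
\end{proof}

\begin{proposition}\label{prop:flows}
If $r_{\min}$ is sufficiently large and $P(r)\neq0$, then Fried surgery on the
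flows $\varphi_\eps$, for $\eps\in\mathcal E$, gives $\binom n2$ pairwise orbit
inequivalent pseudo-Anosov flows $\psi_\eps$ on $Y$.
\end{proposition}

\begin{proof}
Write a degeneracy locus of $\varphi_\eps$ as $d_i=p\mu_i+q\lambda_i\neq0$, so
that $\Delta_i=4|p-qr_i|$. This is at least $4$ if $q=0$, and otherwise it tends
to infinity with $r_i$. There are only finitely many $\eps$ and $i$, so
Theorem~\ref{thm:surgery} produces all of the $\psi_\eps$ once $r_{\min}$ is
large. We also require $r_{\min}>50n+2$.

Since $|\mu_i\cdot\rho_i|=4$, the core orbits of $\psi_\eps$ satisfy
$4[\gamma_i]=\pm\mu_i$ in $H_1(Y;\Z)$, with signs that we do not need to know.
Lemma~\ref{lem:eta}(2) and Proposition~\ref{prop:eta} give
\[
2\sigma(\psi_\eps)=4\sum_i\eps_i\mu_i-4\sum_i[\gamma_i]=\sum_iv_i\mu_i,
\qquad v_i\in\{3\eps_i,5\eps_i\}.
\]
Hence $\theta(\psi_\eps)=-Q_v(r)$ in $\Q/\Z$ by Lemma~\ref{lem:homology}. The
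bound on the eigenvalues of $A$ shows that
\[
0<Q_v(r)\leq\frac{25n}{r_{\min}-2}<\frac12.
\]

Now suppose that $\psi_\eps$ is orbit equivalent to $\psi_{\eps'}$, and let $w$
be the corresponding vector for $\eps'$. By Lemma~\ref{lem:invariant} we have
$Q_v(r)\equiv\pm Q_w(r)\pmod\Z$. Both numbers lie in $(0,\frac12)$, so they are
equal, and Lemma~\ref{lem:generic} yields $v_iv_{i+1}=w_iw_{i+1}$ for all $i$.
Taking signs gives $\eps_i\eps_{i+1}=\eps'_i\eps'_{i+1}$ for all $i$, and thus
$\eps=\eps'$.
\end{proof}

\begin{lemma}\label{lem:lspace}
The manifold $Y$ is an L-space, and it has no taut foliation.
\end{lemma}

\begin{proof}
Write $r_i=m_i-\frac14$, where $m_i\geq3$ is an integer. Build a plane graph $G$
from a cycle with vertices $u_0,\dots,u_{n-1}$ and a vertex $*$ outside it, as
follows. For each $i$, join $u_i$ to $*$ by $m_i-3$ parallel edges. Alongside
these, add a new vertex $u_i'$, joined to $u_i$ by one edge and to $*$ by three.
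Then $\deg(u_i)=m_i$ and $\deg(u_i')=4$.

The framed link defining $Y_G$ consists of $\LL_n$, with framing $m_i$ on $L_i$,
together with a $4$-framed meridian of each $L_i$. A slam dunk
\cite[\S5.3]{gompf-stipsicz} removes that meridian and changes the coefficient
of $L_i$ to $m_i-\frac14$. So $Y\cong Y_G$, which is an L-space by
Theorem~\ref{thm:alternating}.

An L-space has no co-orientable taut foliation
\cite{osz-genus,bowden,kazez-roberts}. But $H^1(Y;\Z/2)=0$ by
Lemma~\ref{lem:homology}, so every codimension one foliation of $Y$ is
co-orientable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Thurston's hyperbolic Dehn surgery theorem \cite{thurston-notes}, a filling
of $X$ is hyperbolic if it avoids a finite set of slopes on each boundary
torus. Thus $Y$ is hyperbolic when $r_{\min}$ is large. By
Proposition~\ref{prop:flows} and Lemma~\ref{lem:lspace}, it has all of the other
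required properties if in addition $P(r)\neq0$.

A nonzero polynomial cannot vanish on a product of infinite sets, so there are
$r\in(\Z-\frac14)^n$ with $P(r)\neq0$ and $r_{\min}$ as large as we like. The
orders of their first homology groups are unbounded by
Lemma~\ref{lem:homology}, so the resulting manifolds fall into infinitely many
homeomorphism classes.
\end{proof}

\end{document}
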